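\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{cond}[theo]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\setlist[enumerate,1]{label=(\alph*)}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\pto}{\overset{\Prob}{\to}}
\newcommand{\dto}{\overset{d}{\to}}

\title{Asymptotic theory for the likelihood-based geometric method\\ in multivariate extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}

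\begin{document}
\maketitle

\begin{abstract}
The geometric method estimates the limit set of a random vector, and the probabilities of rare events, by fitting a truncated gamma distribution to large radii given their angles. Its likelihood is misspecified, and we know of no proof that the resulting estimators are even consistent. This paper supplies the theory, in every dimension. After rescaling the gamma shape by the threshold level $u$, we prove local and global bounds for the log-likelihood, allowing thresholds estimated from the same sample. The bounds give uniform consistency of the gauge function over infinite-dimensional classes. In parametric models fitted to $k$ exceedances they give uniqueness and $\sqrt k$-asymptotic normality of the maximum likelihood estimator, an explicit bias of order $1/u$, and a Bernstein--von Mises theorem. Under a condition on the target set, its probability $p_n$ is estimated consistently in ratio when $\log\{k/(np_n)\}=o(\min(u,\sqrt k))$, and this range cannot be enlarged in general. Finally, over a class containing the standard examples, the minimax rate for the gauge function is $1/\log n$, and a rank-based maximum likelihood estimator attains it.
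\end{abstract}

\section{Introduction}

\subsection{Progress and open questions in geometric extremes}

Multivariate extreme value theory seeks the probability that a random vector falls in a region containing few observations, or none. Methods based on regular variation are informative only about groups of variables whose largest values occur together. The geometric method avoids this restriction. Suppose that $X$ has standard exponential margins and a density $f$ with $-\log f(tx)/t\to g_0(x)$ as $t\to\infty$. Under mild uniformity, a sample of size $n$ scaled by $\log n$ converges to the \emph{limit set} $\{x:g_0(x)\le1\}$ \citep{DMR,KR,BN}. The \emph{gauge function} $g_0$ determines many of the usual summaries of extremal dependence \citep{NW}.

\citet{WC} turned this description into a statistical method. Given the angle $W$ of an observation, they model its radius $R$ above a high threshold $\rho(W)$ by a truncated gamma distribution with rate $g(W)$ and shape $\alpha$. They estimate $(g,\alpha)$ by maximum likelihood and extrapolate along the observed angles. The same likelihood now underlies piecewise-linear and neural network estimators \citep{CW,MMR}, Bayesian procedures \citep{MSRC,LS} and graphical models for floods \citep{GWT}.

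To our knowledge there is no limit theorem for these estimators, and three features keep standard arguments from applying. First, the model is misspecified at every threshold, and the true shape may vary with the angle. Second, the truncated gamma law becomes exponential as the threshold grows. Information on $\alpha$ therefore vanishes, while values of $\alpha$ as large as the threshold can imitate a change of gauge. Third, the threshold is a function, usually estimated from the same data.

The closest results concern other estimators. The convergence theorems above show that the scaled sample is itself consistent for the limit set. \citet{dV} estimates very small probabilities consistently on the logarithmic scale, under a large deviation assumption weaker than ours. With $\alpha$ fixed at one, the likelihood becomes that of a tail index regression for $e^R$, a setting studied by \citet{WT}; see also \citet{CZ}. That theory involves no gamma shape.

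\subsection{Aim and main results}

Our aim is a likelihood theory for the geometric method. The strategy comes from the analysis of block maxima by \citet{CPR}, which builds on \citet{DF}. One rescales the parameter by the diverging normalising sequence, proves a local quadratic bound and a global bound for the misspecified log-likelihood, and derives the frequentist and Bayesian results from those two bounds. Here the parameter to rescale is the shape, and the rescaled model tends to a regular exponential regression. To handle estimated thresholds we add a finite-sample version of the strong Markov property of stopping sets \citep{Z}.

We first prove that the global maximiser is uniformly consistent, with the shape unrestricted and the gauge ranging over a compact class that may be infinite-dimensional. For smooth parametric gauges we obtain its limit law and its bias, and hence the coverage of confidence and credible intervals. We then determine how far the fitted model can extrapolate. Lastly, we show that the logarithmic rate caused by the bias is unavoidable for any estimator, and that maximum likelihood attains it even when the margins are unknown.

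Observations are independent throughout. Except in Theorem \ref{th:minimax}, the margins are taken as known.

\subsection{Plan of the article}

Section \ref{s:frame} states the conditions on the distribution and the threshold. Section \ref{s:lik} treats maximum likelihood, Section \ref{s:bayes} treats Bayesian inference, and Section \ref{s:ex} checks the conditions for three standard models. The proofs are in the Supplement that follows the main text.

\section{Statistical framework}\label{s:frame}

Let $X_1,\dots,X_n$ be independent copies of a vector $X$ with density $f$ on $(0,\infty)^d$, $d\ge2$, and standard exponential margins. Write $|x|=\sum_j|x_j|$, $R=|X|$ and $W=X/R$. The model is fitted on a compact convex subset $\W$ of the unit simplex $\mathbb S$, with nonempty relative interior; $\W=\mathbb S$ is allowed. Statements about $f(rw)$ refer to points $w\in\W$ with positive coordinates.

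\begin{cond}[Radial tail]\label{c:tail}
There are a continuous $g_0:\W\to(0,\infty)$ and $r_*>0$ such that $r\mapsto f(rw)$ is positive and continuously differentiable on $[r_*,\infty)$. The \emph{local shape}
\[
A(r,w)=d+rg_0(w)+r\,\partial_r\log f(rw)
\]
satisfies one or more of the following, as specified in each result:
\begin{enumerate}
\item $\sup_w|A(r,w)|/r\to0$ as $r\to\infty$;
\item $A$ is bounded on $[r_*,\infty)\times\W$;
\item for almost every $w$, $A(r,w')\to\alpha_0(w)$ as $r\to\infty$ and $w'\to w$.
\end{enumerate}
\end{cond}

The conditional density of $R$ given $W=w$ is proportional to $r^{d-1}f(rw)$, and
\begin{equation}\label{e:lambda}
\lambda(r,w):=-\partial_r\log\{r^{d-1}f(rw)\}=g_0(w)-\frac{A(r,w)-1}{r}.
\end{equation}
The gamma model is thus exact when $A$ is constant. Part (a) is a von Mises condition, which gives $-\log f(rw)/r\to g_0(w)$. Part (b) implies (a), and part (c) identifies an asymptotic shape that may depend on the angle.

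A threshold is a function $\rho:\W\to(0,\infty)$ depending measurably on the sample. Put
\[
J=\{i:W_i\in\W,\ R_i>\rho(W_i)\},\qquad N=\#J,\qquad \rho_i=\rho(W_i).
\]
We call $\rho$ \emph{stable} if it is unchanged when the radii $R_i$, $i\in J$, are replaced by any other values exceeding $\rho_i$. Deterministic thresholds and empirical quantiles within disjoint angular cells are stable. So is quantile regression over a convex class with a strictly convex penalty, because the replacement alters the objective near its minimiser only by a constant \citep[compare][]{KB}. The maximum of a stable threshold and a deterministic function is again stable. Let $\F_n$ be generated by all the angles, the set $J$ and the radii $R_i$, $i\notin J$.

\begin{lem}\label{l:stable}
A stable threshold is $\F_n$-measurable. Given $\F_n$, the radii $R_i$, $i\in J$, are independent, and $R_i$ has the law of $R$ given $W=W_i$ and $R>\rho_i$.
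\end{lem}

Because of this lemma we need neither a rate of convergence nor an entropy bound for the threshold.

\begin{cond}[Threshold]\label{c:thr}
The threshold is stable, and there are sequences $u=u_n\to\infty$, $k=k_n\to\infty$ and a constant $0<c_0<1/\max g_0$ such that:
\begin{enumerate}
\item $N/k\pto1$, and $N^{-1}\sum_{i\in J}\delta_{W_i}$ converges weakly in probability to a law $\nu$ that has a density and support $\W$;
\item $\rho\ge c_0u$ and $N^{-1}\sum_{i\in J}|u/\rho_i-g_0(W_i)|\pto0$.
\end{enumerate}
\end{cond}

\begin{lem}\label{l:quant}
Assume Condition \ref{c:tail}(a). Let $\tau=\tau_n\to0$ with $n\tau\to\infty$, set $u=\log(1/\tau)$ and $k=n\tau\Prob(W\in\W)$, and let $\nu$ be the law of $W$ given $W\in\W$. Then Condition \ref{c:thr} holds for $\rho=\max(\tilde\rho,c_0u)$ in either of the following cases:
\begin{enumerate}
\item $\tilde\rho(w)$ is the $(1-\tau)$-quantile of $R$ given $W=w$;
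\item $\W$ is split into deterministic cells $D$ with maximal diameter tending to zero and $k\min_D\nu(D)\to\infty$, and on $D$ the value of $\tilde\rho$ is the $(\lfloor\tau n_D\rfloor+1)$th largest of the $n_D$ radii observed there (zero if $n_D=0$).
\end{enumerate}
\end{lem}

\section{Likelihood asymptotic theory}\label{s:lik}

The working density of $R_i$, $i\in J$, is proportional to $r^{\alpha-1}e^{-g(W_i)r}$ on $(\rho_i,\infty)$. It is integrable for every real $\alpha$, so we leave the shape unrestricted and discuss constraints in Remark \ref{r:constr}. Define
\[
a=\frac{\alpha-1}{u},\qquad Y_i=R_i-\rho_i,\qquad s_i(y)=u\log(1+y/\rho_i).
\]
The averaged log-likelihood is
\begin{equation}\label{e:Ln}
L_n(g,a)=\frac1N\sum_{i\in J}\Big\{-g(W_i)Y_i+as_i(Y_i)-\log\int_0^\infty e^{-g(W_i)y+as_i(y)}\dd y\Big\},
\end{equation}
and we put $\bar L_n=\E(L_n\mid\F_n)$. The estimators of $g$ and $\alpha$ do not depend on $u$, which serves only in the analysis.

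\begin{cond}[Gauge model]\label{c:model}
\leavevmode
\begin{enumerate}
\item $\G$ is a set of positive continuous functions on $\W$, compact for $\|\cdot\|_\infty$. It contains $g_0$ and no other constant multiple of $g_0$.
\item $\G=\{g_\theta:\theta\in\Theta\}$ with $\Theta\subset\R^\ell$ compact and $(\theta,w)\mapsto g_\theta(w)$ continuous. The equality $g_\theta=g_0$ holds only at an interior point $\theta_0$, near which the first two $\theta$-derivatives are jointly continuous. With $\dot g=\partial_\theta g_\theta|_{\theta_0}$, the matrix $V=\Cov_\nu(\dot g/g_0)$ is nonsingular.
\end{enumerate}
\end{cond}

When $\W=\mathbb S$, the absence of multiples follows from the usual normalisation $\min_wg(w)/\max_jw_j=1$. In the parametric case we write $\zeta=(\theta,a)$, $\zeta_0=(\theta_0,0)$, use dots for derivatives in $\zeta$, and set $m=\int(\dot g/g_0)\dd\nu$,
\begin{equation}\label{e:I}
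v=\begin{pmatrix}\dot g/g_0\\-1\end{pmatrix},\qquad I=\int vv^\top\dd\nu,\qquad
I^{-1}=\begin{pmatrix}V^{-1}&V^{-1}m\\ m^\top V^{-1}&1+m^\top V^{-1}m\end{pmatrix}.
\end{equation}

\begin{theo}[Local and global bounds]\label{th:bounds}
Under Conditions \ref{c:tail}(a), \ref{c:thr} and \ref{c:model}(a), the following statements hold for $L_n$ and also for $\bar L_n$.
\begin{itemize}
\item For every $\delta>0$ there is $c>0$ such that, with probability tending to one,
\[
L_n(g,a)-L_n(g_0,0)\le-c\quad\text{for all }(g,a)\in\G\times\R\text{ with }\|g-g_0\|_\infty+|a|\ge\delta.
\]
\item Assume also Condition \ref{c:model}(b). There are $\delta,c>0$ such that, with probability tending to one, all eigenvalues of $\ddot L_n(\zeta)$ are below $-c$ whenever $\|\zeta-\zeta_0\|\le\delta$. For every $\varepsilon_n\to0$,
\[
\sup_{\|\zeta-\zeta_0\|\le\varepsilon_n}\|\ddot L_n(\zeta)+I\|\pto0.
\]
\end{itemize}
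\end{theo}

\begin{cor}[Consistency]\label{cor:cons}
Assume Conditions \ref{c:tail}(a), \ref{c:thr} and \ref{c:model}(a). Let $\G_n\subset\G$ satisfy $\inf_{g\in\G_n}\|g-g_0\|_\infty\to0$, and let $\mathbb A\subset\R$ be nonempty. If $(\hat g_n,\hat\alpha_n)$ maximises $L_n$ over $g\in\G_n$ and $\alpha\in\mathbb A$, up to $o_\Prob(1)$, then
\[
\|\hat g_n-g_0\|_\infty\pto0,\qquad\hat\alpha_n/u\pto0.
\]
If $\mathbb A$ is bounded, $\G$ may contain other multiples of $g_0$.
\end{cor}

The fitted limit set $\{rw:w\in\W,\ 0\le r\le1/\hat g_n(w)\}$ is therefore consistent in Hausdorff distance. The corollary applies to piecewise-linear, spline and network sieves with common bounds on their values and Lipschitz constants.

For parametric gauges, let $\hat\zeta_n=(\hat\theta_n,\hat a_n)$ and $\zeta_n=(\theta_n,a_n)$ maximise $L_n$ and $\bar L_n$ over $\Theta\times\R$, and let $\hat\alpha_n=1+u\hat a_n$ and $\alpha_n=1+ua_n$. Thus $(\theta_n,\alpha_n)$ is the pseudo-true parameter at the chosen threshold.

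\begin{theo}[Uniqueness, asymptotic normality and bias]\label{th:mle}
Assume Conditions \ref{c:tail}(a), \ref{c:thr} and \ref{c:model}.
\begin{itemize}
\item With probability tending to one, $\hat\zeta_n$ and $\zeta_n$ exist and are unique. Both tend to $\zeta_0$ in probability, and
\[
\sqrt k\Big(\hat\theta_n-\theta_n,\ \frac{\hat\alpha_n-\alpha_n}{u}\Big)\dto Z\sim\mathcal N(0,I^{-1}).
\]
\item Under Condition \ref{c:tail}(b), $\zeta_n-\zeta_0=O_\Prob(1/u)$. If (c) also holds, then
\[
u(\theta_n-\theta_0)\pto\beta:=-V^{-1}\Cov_\nu(\dot g/g_0,\alpha_0),\qquad
\alpha_n\pto\alpha^\star:=\int\alpha_0\dd\nu+m^\top\beta.
\]
\item If (b) and (c) hold and $\alpha_0$ is constant, then $\theta_n-\theta_0=O_\Prob(\omega_n/u)$, where
$\omega_n=N^{-1}\sum_{i\in J}\sup_{r\ge\rho_i}|A(r,W_i)-\alpha_0|$.
\end{itemize}
\end{theo}

Under (b), the error of $\hat\theta_n$ is therefore $O_\Prob(\delta_n)$, where
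\[
\delta_n=u^{-1}+k^{-1/2}.
\]
Let $\hat s_j^2$ be the $j$th diagonal entry of $\{-N\ddot L_n(\hat\zeta_n)\}^{-1}$, $j\le\ell$. The usual interval
\begin{equation}\label{e:wald}
[\hat\theta_{n,j}-z\hat s_j,\ \hat\theta_{n,j}+z\hat s_j]
\end{equation}
always covers $\theta_{n,j}$ with the nominal asymptotic probability, so no sandwich correction is needed. Under (b) and (c), if $\sqrt k/u\to\kappa\in[0,\infty)$, its coverage of $\theta_{0,j}$ tends to
\begin{equation}\label{e:cover}
\Prob\big(|\xi+\kappa\beta_j/\sqrt{(V^{-1})_{jj}}|\le z\big),\qquad\xi\sim\mathcal N(0,1).
\end{equation}
The coverage tends to zero if $\sqrt k/u\to\infty$ and $\beta_j\ne0$. For constant $\alpha_0$ it is nominal whenever $\sqrt k\,\omega_n/u\pto0$.

\begin{rem}\label{r:constr}
Let $\tilde\theta_n$ be the estimator with the shape fixed at $\alpha_1$. It is consistent by Corollary \ref{cor:cons}, and expanding the $\theta$-score between the two maximisers gives
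\[
\tilde\theta_n=\hat\theta_n+u^{-1}(\alpha_1-\hat\alpha_n)\{(V+mm^\top)^{-1}m+o_\Prob(1)\}.
\]
By local strict concavity, imposing $\alpha\ge0$ changes nothing when $\hat\alpha_n\ge0$, and otherwise yields $\tilde\theta_n$ with $\alpha_1=0$. Under (b) and (c), this constraint is asymptotically inactive if $k/u^2\to\infty$ and $\alpha^\star>0$. It is active with limiting probability $1/2$ if $k/u^2\to0$.
\end{rem}

We turn to extrapolation. For $i\in J$, let $\hat Q_i$ be the law of $R^*W_i$, where $R^*$ follows the fitted truncated gamma law above $\rho_i$. The estimator that \citet{WC} evaluate by simulation is
\[
\hat P_n(B)=\frac1n\sum_{i\in J}\hat Q_i(B).
\]

\begin{theo}[Rare event probabilities]\label{th:prob}
Assume Conditions \ref{c:tail}(b), \ref{c:thr} and \ref{c:model}. For Borel sets $B_n$, write $p_n=\Prob(X\in B_n)>0$.
\begin{itemize}
\item Let $\bar\rho_n$ be deterministic, with $\Prob(\rho\le\bar\rho_n)\to1$ and $B_n\subset\{rw:w\in\W,\ r>\bar\rho_n(w)\}$. Suppose that
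\begin{equation}\label{e:ang}
\sup_w\Prob\{X\in B_n\mid W=w,\ R>\bar\rho_n(w)\}=o(np_n).
\end{equation}
Then
\[
\log\frac{\hat P_n(B_n)}{p_n}=o_\Prob(1)+O_\Prob\Big(\delta_n\Big|\log\frac{k}{np_n}\Big|\Big).
\]
\item Suppose that Condition \ref{c:tail}(c) holds and $\rho$ is deterministic. Let $U$ be the intersection of $\W$ with a ball, $\nu(U)>0$, and let $B_n=\{rw:w\in U,\ r>\rho(w)+t_n/g_0(w)\}$. Fix $t>0$. If $k/u^2\to\infty$ and $t_n=tu$, then
\begin{equation}\label{e:sharp1}
\frac{\hat P_n(B_n)}{p_n}\pto\frac{(1+t)^{\alpha^\star}\int_Ue^{-t\beta^\top\dot g/g_0}\dd\nu}{\int_U(1+t)^{\alpha_0}\dd\nu}.
\end{equation}
If $k/u^2\to0$ and $t_n=t\sqrt k$, then
\begin{equation}\label{e:sharp2}
\frac{\hat P_n(B_n)}{p_n}\dto\frac1{\nu(U)}\int_Ue^{-tv^\top Z}\dd\nu.
\end{equation}
In both cases \eqref{e:ang} holds with $\bar\rho_n=\rho$, and $\log\{k/(np_n)\}=t_n+O(1)$.
\end{itemize}
\end{theo}

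Condition \eqref{e:ang} asks that many observed angles contribute to the estimate, and it allows $np_n\to0$. Under it, the estimator is consistent in ratio when $\log\{k/(np_n)\}=o(\min(u,\sqrt k))$. This range is sharp in general: the limit \eqref{e:sharp2} is nondegenerate, and \eqref{e:sharp1} equals one for all $U$ and $t$ only if $\alpha_0$ is constant. Beyond this range the error can still be controlled. If $u\asymp\log n$ and $k\ge\log^2n$, probabilities of order $n^{-C}$ satisfying \eqref{e:ang} are estimated within a stochastically bounded factor, for any $C$.

The last result of this section shows that the order $1/\log n$ of the bias cannot be improved. Let $\G_K$ be the set of $K$-Lipschitz functions from $\W$ to $[1/K,K]$. Let $\mathcal P_K$ consist of the densities with standard exponential margins that satisfy Condition \ref{c:tail} with $r_*=1$ and
\[
g_0\in\G_K,\qquad|A|\le K,\qquad f\ge1/K\text{ on }\W,\qquad\Prob\{\operatorname{dist}(W,\partial\W)\le h\}\le Kh\ \text{ for all }h>0;
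\]
part (c) of the condition is not required. Set $\hat X_{ij}=-\log\{1-\operatorname{rank}(X_{ij})/(n+1)\}$, with ranks taken within coordinate $j$. These values do not require knowledge of the margins. Let $\hat g_n^{\rm rk}$ maximise the likelihood of the $\hat X_i$ over $\G_K$, with shape $d$ and constant threshold $\rho=\eta\log n$.

\begin{theo}[Minimax rate]\label{th:minimax}
Let $K$ be large enough, depending on $d$ and $\W$, let $0<\eta<1/\{K(d+2)\}$, and let $w_0$ be an interior point of $\W$. There are $M,c>0$ such that
\[
\lim_{n\to\infty}\ \sup_{f\in\mathcal P_K}\Prob\Big(\|\hat g_n^{\rm rk}-g_0\|_\infty>\frac M{\log n}\Big)=0
\]
and
\[
\liminf_{n\to\infty}\ \inf_{\tilde g_n}\ \sup_{f\in\mathcal P_K}\Prob\Big(|\tilde g_n(w_0)-g_0(w_0)|\ge\frac c{\log n}\Big)\ge\frac12,
\]
where the infimum is over all estimators, including those that use the true margins.
\end{theo}

The lower bound alters the distribution beyond the range of the data, in the spirit of \citet{HW}, while preserving the margins exactly. Its two gauges lie in a single linear one-parameter family. A correct parametric model for the gauge therefore need not improve the rate.

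\section{Bayesian inference}\label{s:bayes}

We work with a parametric gauge. Let $\Pi_n$ be the posterior obtained by multiplying a prior density by $\exp(NL_n)$. The prior for the shape may be scaled with the threshold, or held fixed.

\begin{cond}[Prior]\label{c:prior}
There is a bounded probability density $\pi$ on $\Theta\times\R$ such that one of the following holds:
\begin{enumerate}
\item $\pi$ is the prior of $(\theta,a)$ and is continuous and positive at $(\theta_0,0)$;
\item $\pi$ is the prior of $(\theta,\alpha)$ and is continuous and positive at $(\theta_0,\alpha^\star)$, and $k/u^2\to\infty$.
\end{enumerate}
\end{cond}

\begin{theo}[Posterior asymptotics]\label{th:bvm}
Assume Conditions \ref{c:tail}(b)--(c), \ref{c:thr}, \ref{c:model} and \ref{c:prior}.
\begin{itemize}
\item (Contraction rate) For every $M_n\to\infty$, $\Pi_n(\|\theta-\theta_0\|>M_n\delta_n)\pto0$.
\item (Bernstein--von Mises) $\sup_B|\Pi_n\{\sqrt k(\zeta-\hat\zeta_n)\in B\}-\Prob(Z\in B)|\pto0$, the supremum being over Borel sets.
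\item (Coverage probability) Equi-tailed credible intervals for the components of $\theta$ have the limiting coverages stated for \eqref{e:wald}, including \eqref{e:cover}.
\end{itemize}
\end{theo}

\section{Examples}\label{s:ex}

The gauges and asymptotic shapes below appear in \citet{NW} and \citet{WC}. What needs checking is the control of derivatives in Condition \ref{c:tail}.

\begin{prop}\label{p:ex}
Conditions \ref{c:tail}(a)--(c) and \ref{c:model} hold in the following models, for any $\nu$ as in Condition \ref{c:thr} and any compact set of admissible parameters having the true value in its interior.
\begin{enumerate}
\item Inverted logistic copula, $\theta\in(0,1)$, $\W=\mathbb S$. Here $g_\theta(w)=(\sum_jw_j^{1/\theta})^\theta$, $\alpha_0=d$ and $A(r,w)=d+O(1/r)$ uniformly.
\item Logistic copula, $\theta\in(0,1)$, $\W=\mathbb S$. Here $g_\theta(w)=1/\theta-(d/\theta-1)\min_jw_j$ and $\alpha_0=d$.
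\item Gaussian copula with positive definite correlation matrix $\Sigma$, and $\W$ inside the open simplex. With powers taken componentwise,
\[
g_\Sigma(w)=(w^{1/2})^\top\Sigma^{-1}w^{1/2},\qquad\alpha_0(w)=\tfrac d2+\tfrac12(w^{1/2})^\top\Sigma^{-1}w^{-1/2}.
\]
For $d=2$ and positive correlation, $\beta>0$.
\end{enumerate}
When $\W$ lies inside the open simplex, each density belongs to $\mathcal P_K$ for large $K$.
\end{prop}

For the inverted logistic model, the interval \eqref{e:wald} is thus valid whenever $k=o(u^4)$. For the bivariate Gaussian model the correlation is overestimated by a term of exact order $1/u$. Confidence intervals then have nominal coverage if and only if $k=o(u^2)$, and their coverage tends to zero when $k=n^\gamma$, $0<\gamma<1$, with the thresholds of Lemma \ref{l:quant}.

\appendix
\section*{Supplementary material}

\section{Preliminary results}

The letters $c,C$ denote positive constants that may change from line to line. We write $\E_n$ for expectation given $\F_n$ and $q_i=u/\rho_i\le1/c_0$. Sums over $i$ run over $J$ unless stated otherwise.

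\begin{proof}[Proof of Lemma \ref{l:stable}]
Fix the angles, an index set $j$ and the radii outside $j$. Let $\Gamma$ be the set of vectors $(r_i)_{i\in j}$ for which $J=j$, and suppose it is nonempty. If $r,r'\in\Gamma$, their componentwise maximum is an allowed replacement of each, so they give the same threshold. Hence $\rho$ is constant on $\Gamma$, and it can be recovered by sending all $r_i$, $i\in j$, to infinity. This proves measurability. By the definition of $J$ and stability, $\Gamma=\prod_{i\in j}(\rho_i,\infty)$. The radii are independent given the angles, and conditioning a product measure on this product set gives the stated law.
\end{proof}

\begin{lem}\label{l:tilt}
Let $f_0$ be a density on $(0,\infty)$ with $\int e^{cy}f_0\le C_0$. Let $f_1\propto f_0e^H$ be another density, where $|H(y)|\le\varepsilon y$ and $\varepsilon\le c/4$. There is $C=C(c,C_0)$ such that $\int e^{cy/2}f_1\le C$ and $|\log(f_1/f_0)(y)|\le C\varepsilon(1+y)$. Moreover, if $|\varphi(y)|\le1+y^2$, then
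\[
\Big|\int\varphi f_1-\int\varphi f_0-\Cov_{f_0}(\varphi,H)\Big|\le C\varepsilon^2,\qquad|\Cov_{f_0}(\varphi,H)|\le C\varepsilon.
\]
\end{lem}

\begin{proof}
We have $|e^H-1-H|\le\varepsilon^2y^2e^{cy/4}$. The normalising constant therefore equals $1+\int Hf_0+O(\varepsilon^2)$, and it is at least $e^{-C\varepsilon}$ by Jensen's inequality. Also $\int\varphi e^Hf_0=\int\varphi f_0+\int\varphi Hf_0+O(\varepsilon^2)$. All the claims follow on dividing by the normalising constant.
\end{proof}

By Lemma \ref{l:stable} and \eqref{e:lambda}, the density of $Y_i$ given $\F_n$ is proportional to
\begin{equation}\label{e:H}
e^{-g_0(W_i)y+H_i(y)},\qquad H_i(y)=\int_{\rho_i}^{\rho_i+y}\frac{A(r,W_i)-1}{r}\dd r .
\end{equation}
Here $|H_i(y)|\le\varepsilon_ny$, where $\varepsilon_n\to0$ under Condition \ref{c:tail}(a) and $\varepsilon_n=O(1/u)$ under (b). Lemma \ref{l:tilt} gives, uniformly in $i$ and for large $n$,
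\begin{equation}\label{e:mom}
\E_ne^{cY_i}\le C,\qquad\E_nY_i=g_0(W_i)^{-1}+O(\varepsilon_n),\qquad\operatorname{Var}(Y_i\mid\F_n)=g_0(W_i)^{-2}+O(\varepsilon_n).
\end{equation}
We also have
\begin{equation}\label{e:s}
s_i(y)\ge0,\qquad0\le q_iy-s_i(y)\le Cy^2/u.
\end{equation}
The hazard rate of $R$ given $W=w$ is $\mathsf h(r,w)=\{\int_0^\infty\exp(-\int_r^{r+y}\lambda)\dd y\}^{-1}$. If $|\lambda-g_0|\le\varepsilon<\min g_0$ on $[r_\varepsilon,\infty)$, then $|\mathsf h-g_0|\le\varepsilon$ there too. For $r\ge r_\varepsilon$ it follows that
\begin{equation}\label{e:surv}
\Prob(R>r+y\mid R>r,W=w)=\frac{\mathsf h(r,w)}{\mathsf h(r+y,w)}\,e^{-\int_r^{r+y}\lambda}\in\big[e^{-(g_0(w)+\varepsilon)y},\,e^{-(g_0(w)-\varepsilon)y}\big].
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:quant}]
Stability was noted in Section \ref{s:frame}, and $\nu$ has a positive density because $f(rw)>0$ for $r\ge r_*$.

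In case (a), \eqref{e:surv} gives $\tilde\rho(w)g_0(w)/u\to1$ for almost every $w$. The conditional probability of exceeding $\rho(w)$ is at most $\tau$, and eventually equals $\tau$ at each such $w$. Dominated convergence and Chebyshev's inequality give Condition \ref{c:thr}.

In case (b), fix $\eta\in(0,1)$ with $(1-\eta)/\max g_0>c_0$, and take $\varepsilon<\eta\min g_0/4$. Let $\W_\delta=\{w:\Prob(R>r_\varepsilon\mid W=w)\ge\delta\}$, so that $\nu(\W_\delta)\to1$ as $\delta\to0$. The cells with $\nu(D\cap\W_\delta)<\nu(D)/2$ have total mass at most $2\{1-\nu(\W_\delta)\}$. Let $g_D$ be any value of $g_0$ on $D$. Uniformly over the remaining cells, \eqref{e:surv} gives
\[
\tau^{-1}\Prob\{R>(1+\eta)u/g_D\mid W\in D\}\to0,\qquad
\tau^{-1}\Prob\{R>(1-\eta)u/g_D\mid W\in D\}\to\infty.
\]
Since $\tau\E n_D=k\nu(D)\to\infty$, Markov's and Chebyshev's inequalities show that $|\tilde\rho g_D/u-1|\le\eta$ on each such cell with probability tending uniformly to one. As $\delta$ is arbitrary, the cells where this inequality fails have total mass $o_\Prob(1)$. Every other cell has exactly $\lfloor\tau n_D\rfloor$ exceedances, and no cell has more. Finally $\sum_D\E|\lfloor\tau n_D\rfloor/k-\nu(D)|\to0$. Letting $\eta\to0$ proves Condition \ref{c:thr}.
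\end{proof}

\begin{lem}\label{l:lln}
Assume Conditions \ref{c:tail}(a) and \ref{c:thr}.
\begin{enumerate}
\item Let $h_n(w,q)$ be uniformly bounded. Suppose that, for $\nu$-almost every $w$, $h_n(w_n,q_n)\to h(w)$ whenever $(w_n,q_n)\to(w,g_0(w))$. Then $N^{-1}\sum h_n(W_i,q_i)\pto\int h\dd\nu$.
\item Uniformly over $h$ in a compact subset of $C(\W\times[0,1/c_0]\times[0,1])$,
\[
N^{-1}\sum h(W_i,q_i,1/u)\pto\int h(w,g_0(w),0)\dd\nu(w).
\]
\item Uniformly over $\varphi$ in a compact subset of $C(\W)$, $N^{-1}\sum\varphi(W_i)Y_i\pto\int(\varphi/g_0)\dd\nu$. Also $N^{-1}\sum s_i(Y_i)\pto1$. Both limits hold for the conditional expectations as well.
\end{enumerate}
\end{lem}

\begin{proof}
The empirical law of $(W_i,q_i)$ converges weakly in probability to the law of $(W,g_0(W))$ under $\nu$. Part (a) is the extended continuous mapping theorem \citep[Theorem 18.11]{vdV}, applied along almost surely convergent subsequences. It gives (b) for each $h$. Together with \eqref{e:mom}, \eqref{e:s} and the conditional Chebyshev inequality, it gives (c) for each $\varphi$. Uniformity follows from a finite net, since $N^{-1}\sum Y_i=O_\Prob(1)$.
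\end{proof}

\section{Proofs for Sections \ref{s:lik} and \ref{s:bayes}}

\begin{proof}[Proof of Theorem \ref{th:bounds}]
The same argument applies to $L_n$ and $\bar L_n$. For $T\in(0,\infty]$ define
\[
\Psi_T(b,a,q,\epsilon)=\log\int_0^T\exp\{-by+a\epsilon^{-1}\log(1+\epsilon qy)\}\dd y,
\]
where the exponent is $-(b-aq)y$ when $\epsilon=0$. The last term in \eqref{e:Ln} is $\Psi_\infty(g(W_i),a,q_i,1/u)$. The candidate limit is
\[
L(g,a)=\int\Big\{\log(g-ag_0)-\frac{g-ag_0}{g_0}\Big\}\dd\nu,
\]
with $\log b=-\infty$ for $b\le0$. The function $b\mapsto\log b-b/g_0$ is maximised only at $b=g_0$. Hence $L$ is maximised only where $g=(1+a)g_0$, that is, at $(g_0,0)$.

\emph{Compact sets.} Let $F\subset\G\times\R$ be compact. Replacing $\Psi_\infty$ by $\Psi_T$, $T<\infty$, gives a function $L_n^T\ge L_n$. Since $\Psi_T$ is continuous, Lemma \ref{l:lln} shows that $L_n^T$ converges in probability, uniformly on $F$, to the continuous function
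\[
L^T(g,a)=-\int\Big\{\frac{g-ag_0}{g_0}+\log\int_0^Te^{-(g-ag_0)y}\dd y\Big\}\dd\nu .
\]
By monotone convergence, $L^T\downarrow L$ as $T\to\infty$. Thus $L$ is upper semicontinuous. If $c'>\sup_FL$, the nested compact sets $F\cap\{L^T\ge c'\}$ have empty intersection, so one of them is empty. Therefore
\begin{equation}\label{e:usc}
\Prob\big(\sup\nolimits_FL_n<c'\big)\to1\quad\text{for every }c'>\sup\nolimits_FL.
\end{equation}
Where $b-|a|q$ is bounded away from zero, $\Psi_\infty$ and its derivatives in $(b,a)$ are jointly continuous, by dominated convergence. So $L_n\pto L$ uniformly on $\G\times[-a_0,a_0]$ for some $a_0>0$.

\emph{Global bound.} As $|a|\to\infty$, $L(g,a)\to-\infty$ uniformly in $g\in\G$. Choose $\bar a>\delta$ with $\sup_gL(g,\pm\bar a)<\inf_gL(g,0)$. By \eqref{e:usc}, with probability tending to one, $L_n(g,\pm\bar a)<L_n(g,0)$ for all $g$. The map $a\mapsto L_n(g,a)$ is concave, being an exponential family log-likelihood. Its values for $|a|\ge\bar a$ are then at most $\max_\pm L_n(g,\pm\bar a)$. It remains to apply \eqref{e:usc} to
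\[
F=\{(g,a)\in\G\times[-\bar a,\bar a]:\|g-g_0\|_\infty+|a|\ge\delta\},
\]
on which $\sup_FL<L(g_0,0)$.

\emph{Local bound.} Near $\zeta_0$, the matrix $\ddot L_n$ is an average of terms $-\partial_\theta^2g_\theta(W_i)Y_i$ and of continuous functions of $(\zeta,W_i,q_i,1/u)$. By Lemma \ref{l:lln} it converges uniformly on a small ball to the continuous function $\ddot L$. Direct differentiation gives $\ddot L(\zeta_0)=-I$, and $I$ is positive definite by \eqref{e:I}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cons}]
Take $g_n\in\G_n$ with $g_n\to g_0$, and any $\alpha_1\in\mathbb A$. Then $L_n(g_n,(\alpha_1-1)/u)\pto L(g_0,0)$, and the global bound gives the claim. If $\mathbb A$ is bounded, only values $a\to0$ occur. The uniform convergence on $\G\times[-a_0,a_0]$ then suffices, since $L(\cdot,0)$ is maximised only at $g_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mle}]
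By compactness of $\Theta$, $g_\theta\to g_0$ forces $\theta\to\theta_0$. The global bound thus confines the maximisers to any fixed ball around $\zeta_0$, and the local bound makes the objectives strictly concave there. This proves existence, uniqueness and consistency. For any $\zeta_n'\pto\zeta_0$, Taylor's formula gives
\begin{equation}\label{e:taylor}
\hat\zeta_n-\zeta_n'=\{I^{-1}+o_\Prob(1)\}\dot L_n(\zeta_n'),\qquad
\zeta_n-\zeta_n'=\{I^{-1}+o_\Prob(1)\}\dot{\bar L}_n(\zeta_n').
\end{equation}

\emph{Normality.} The point $\zeta_n$ is $\F_n$-measurable and $\dot{\bar L}_n(\zeta_n)=0$, so
\[
\dot L_n(\zeta_n)=\frac1N\sum(T_i-\E_nT_i),\qquad T_i=\begin{pmatrix}-\partial_\theta g_{\theta_n}(W_i)\,Y_i\\ s_i(Y_i)\end{pmatrix}.
\]
Given $\F_n$, the $T_i$ are independent with bounded third moments. By \eqref{e:mom}, \eqref{e:s} and Lemma \ref{l:lln}, their average conditional covariance tends to $I$. Lyapunov's theorem, applied conditionally, gives $\sqrt k\dot L_n(\zeta_n)\dto\mathcal N(0,I)$. Now use \eqref{e:taylor}.

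\emph{Bias.} Let $\varphi_i(y)=(-\dot g(W_i)y,\ s_i(y))$. The $i$th term of $\dot{\bar L}_n(\zeta_0)$ is the mean of $\varphi_i$ under \eqref{e:H} minus its mean under the exponential law with rate $g_0(W_i)$. Under Condition \ref{c:tail}(b), Lemma \ref{l:tilt} shows that it equals $\Cov(\varphi_i,H_i)+O(u^{-2})=O(1/u)$, the covariance being taken under the exponential law. This gives $\zeta_n-\zeta_0=O_\Prob(1/u)$.

Now let $w$ be a point where (c) holds. As $n\to\infty$ and $(W_i,q_i)\to(w,g_0(w))$,
\[
uH_i(y)\to g_0(w)\{\alpha_0(w)-1\}y,\qquad\varphi_i(y)\to-g_0(w)v(w)y,
\]
and both are bounded by $Cy$. Hence $u\Cov(\varphi_i,H_i)\to-v(w)\{\alpha_0(w)-1\}$. Lemma \ref{l:lln}(a) and \eqref{e:taylor} yield
\[
u(\zeta_n-\zeta_0)\pto-I^{-1}\int v(\alpha_0-1)\dd\nu=(\beta,\ \alpha^\star-1),
\]
where the equality uses \eqref{e:I}.

\emph{Constant shape.} Take $\zeta_n'=(\theta_0,(\alpha_0-1)/u)$. The density \eqref{e:H} is proportional to the working density at $\zeta_n'$ times $e^H$, with $|H(y)|\le y\sup_{r\ge\rho_i}|A(r,W_i)-\alpha_0|/(c_0u)$. Lemma \ref{l:tilt} gives $\|\dot{\bar L}_n(\zeta_n')\|\le C\omega_n/u$, and \eqref{e:taylor} completes the proof.
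\end{proof}

\begin{proof}[Proof of Theorem \ref{th:prob}]
Let $Q_i$ be the law of $X_i$ given $\F_n$, and put $\tilde P_n=n^{-1}\sum Q_i(B_n)$.

\emph{Step 1: $\tilde P_n/p_n\pto1$.} Let $P_n^*=n^{-1}\sum_{i\le n}\ind(X_i\in B_n)$. Let $\bar\F_n$ be the analogue of $\F_n$ for the threshold $\bar\rho_n$, and put $\bar P_n=\E(P_n^*\mid\bar\F_n)$. This is an average of $n$ independent nonnegative terms with mean $p_n$, each bounded by the left side of \eqref{e:ang}. So $\E(\bar P_n-p_n)^2=o(p_n^2)$.

Let $\Omega\in\F_n$ be the event that $\rho(W_i)\le\bar\rho_n(W_i)$ for all $W_i\in\W$. On $\Omega$, only indices in $J$ contribute to $P_n^*$, so $\tilde P_n=\E_nP_n^*$. If $\Omega'\in\F_n$, stability shows that $\Omega'\cap\Omega$ is invariant when radii above $\bar\rho_n$ are moved to other values above $\bar\rho_n$. Thus $\Omega'\cap\Omega\in\bar\F_n$, and consequently $\ind_\Omega\tilde P_n=\ind_\Omega\E_n\bar P_n$. By Jensen's inequality, $\E\{\ind_\Omega(\tilde P_n-p_n)^2\}=o(p_n^2)$. Since $\Prob(\Omega)\to1$, the claim follows.

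\emph{Step 2: comparison with the fitted law.} By Theorem \ref{th:mle}, $\hat\zeta_n-\zeta_0=O_\Prob(\delta_n)$. Fix $M$ and work on the event $\|\hat\zeta_n-\zeta_0\|\le M\delta_n$; constants may depend on $M$. The fitted density of each excess is proportional to \eqref{e:H} times $e^H$, with $|H(y)|\le C\delta_ny$. By Lemma \ref{l:tilt}, the log-ratio of the two densities is at most $C\delta_n(1+y)$ in absolute value, and both have a bounded exponential moment.

Regard $Q=N^{-1}\sum Q_i$ and $\hat Q=N^{-1}\sum\hat Q_i$ as laws of the pair $(i,y)$. For $\varsigma=c/\delta_n$ with $c$ small, we get $\int(\mathrm d\hat Q/\mathrm dQ)^\varsigma\dd Q\le C$ and $\int(\mathrm dQ/\mathrm d\hat Q)^\varsigma\dd\hat Q\le C$. H\"older's inequality gives, for every Borel set $B$,
\[
\hat Q(B)\le C^{1/\varsigma}Q(B)^{1-1/\varsigma},\qquad Q(B)\le C^{1/\varsigma}\hat Q(B)^{1-1/\varsigma}.
\]
Therefore $|\log\hat Q(B)-\log Q(B)|\le C\delta_n\{1+|\log Q(B)|\}$ whenever $Q(B)>0$. Since $Q(B_n)=n\tilde P_n/N$ and $\hat Q(B_n)=n\hat P_n(B_n)/N$, the first statement follows from Step 1.

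\emph{Step 3: sharpness.} Put $y_i=t_n/g_0(W_i)$. The identity in \eqref{e:surv} applies to both the true and the fitted law. Uniformly over $i\in J$ with $W_i\in U$, it gives
\begin{align*}
e^{t_n}Q_i(B_n)&=\{1+o(1)\}\exp\{H_i(y_i)\},\\
e^{t_n}\hat Q_i(B_n)&=\{1+o_\Prob(1)\}\exp\big\{-y_i(g_{\hat\theta_n}-g_0)(W_i)+\hat a_ns_i(y_i)\big\}.
\end{align*}
In both regimes $t_n=O(u)$, so $H_i(y_i)$ is bounded. The same computation bounds the left side of \eqref{e:ang} by $Ce^{-t_n}$, while $np_n=\E\sum Q_i(B_n)\ge cke^{-t_n}$. Thus \eqref{e:ang} holds, Step 1 applies, and $np_n\asymp ke^{-t_n}$.

Suppose $t_n=tu$ and $k/u^2\to\infty$, so that $u(\hat\theta_n-\theta_0)\pto\beta$ and $\hat\alpha_n\pto\alpha^\star$. As $(W_i,q_i)\to(w,g_0(w))$, the two exponents tend respectively to
\[
\{\alpha_0(w)-1\}\log(1+t)\qquad\text{and}\qquad-t\beta^\top\dot g(w)/g_0(w)+(\alpha^\star-1)\log(1+t).
\]
Lemma \ref{l:lln}(a) gives \eqref{e:sharp1}.

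Suppose $t_n=t\sqrt k$ and $k/u^2\to0$, so that $\sqrt k(\hat\zeta_n-\zeta_0)\dto Z$. The first exponent tends to zero. By \eqref{e:s}, the second equals
\[
-t\sqrt k\,\{\dot g(W_i)^\top(\hat\theta_n-\theta_0)-q_i\hat a_n\}/g_0(W_i)+o_\Prob(1)
\]
uniformly in $i$. Lemma \ref{l:lln}(a), which holds uniformly for $\sqrt k(\hat\zeta_n-\zeta_0)$ in compact sets by equicontinuity, gives \eqref{e:sharp2}. This limit is strictly increasing in the last coordinate of $Z$, hence nondegenerate.

Finally, suppose that \eqref{e:sharp1} equals one for all $U$ and $t$. Lebesgue's differentiation theorem gives $(\alpha^\star-\alpha_0)\log(1+t)=t\beta^\top\dot g/g_0$ almost everywhere, for each $t$. Taking $t=1$ and $t=3$ forces $\alpha_0=\alpha^\star$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:minimax}]
\emph{Upper bound.} All bounds below are uniform over $\mathcal P_K$. Write $\hat g=\hat g_n^{\rm rk}$ and $\Delta=M/(2\log n)$. As a function of the rate $b$, the log-likelihood of an excess $y$ is concave with derivative $\mu(b)-y$, where $\mu(b)$ is the working mean. By Lemma \ref{l:tilt}, for $b\in[1/K,K]$,
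\begin{equation}\label{e:means}
\mu(b)=1/b+O(1/\log n),\qquad\E(R-\rho\mid R>\rho,W=w)=1/g_0(w)+O(1/\log n).
\end{equation}
For $x=rw$ define
\[
T_\pm(x)=\ind(w\in\W,\ r>\rho)\big[\Delta/(2K^2)\pm\{r-\rho-1/g_0(w)\}\big].
\]
Let $\Phi$ be the set of $2K$-Lipschitz functions $\varphi:\W\to[0,K]$ with $\max\varphi\ge\Delta$, regarded as functions of $x$ through its angle.

Suppose $\max(\hat g-g_0)>2\Delta$. Then $\varphi=(\hat g-g_0-\Delta)_+$ lies in $\Phi$, and $\hat g-\varphi=\min(\hat g,g_0+\Delta)$ lies in $\G_K$. Where $\varphi>0$, we have $\mu(g_0+\Delta)\le1/g_0-\Delta/(2K^2)$ for large $M$. Optimality of $\hat g$ and concavity at $\hat g-\varphi$ therefore give $\sum_{i\le n}(\varphi T_+)(\hat X_i)\le0$. If instead $\max(g_0-\hat g)>2\Delta$, comparison with $\max(\hat g,g_0-\Delta)$ gives the same inequality for $T_-$ and $\varphi=(g_0-\Delta-\hat g)_+$. It suffices to show that, with probability tending to one, these sums are positive for all $\varphi\in\Phi$.

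We first bound the mean. By \eqref{e:lambda}, $r^{d-1}f(rw)\ge K^{-1}r^{-K-1}e^{-Kr}$ for $r\ge1$. Each $\varphi\in\Phi$ is at least $\Delta/2$ on the intersection of $\W$ with a ball of radius $\Delta/(4K)$ centred in $\W$. By convexity that set has volume at least $c\Delta^{d-1}$. With \eqref{e:means} and $M$ large,
\begin{equation}\label{e:drift}
n\,\E(\varphi T_\pm)(X)\ge\frac{n\Delta}{4K^2}\,\E\{\varphi(W)\ind(W\in\W,R>\rho)\}\ge n^{1-K\eta}(\log n)^{-C}.
\end{equation}

Next, split $\W$ into $O(h^{1-d})$ cells of diameter at most $h$, and replace $\varphi$ by a constant on each. Since $\E T_\pm^2\le C$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:emp}
\E\sup_{\varphi\in\Phi}\Big|\sum_{i\le n}(\varphi T_\pm)(X_i)-n\E(\varphi T_\pm)(X)\Big|\le C\big(nh+\sqrt{nh^{1-d}}\big)\le Cn^{d/(d+1)}
\end{equation}
on choosing $h=n^{-1/(d+1)}$.

It remains to replace $X_i$ by $\hat X_i$. Given $X_{ij}=x$, we have $\hat X_{ij}-x=-\log S$, where $S=e^x(1+S')/(n+1)$ and $S'$ is binomial with parameters $(n-1,e^{-x})$. Use $\log^2S\le S-2+1/S$ and $\E(1+S')^{-1}\le e^x/n$. The conditional second moment of $\hat X_{ij}-x$ is then at most $2e^x/n$. As $\E e^{X_{ij}/2}=2$, we get $\sum_{i\le n}\E|\hat X_i-X_i|\le C\sqrt n$.

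Now put $h=n^{-1/4}$. Call $i$ exceptional if $|\hat X_i-X_i|>h$, or if $W_i$ is within $2h$ of $\partial\W$, or if $W_i\in\W$ and $|R_i-\rho|\le h$. Markov's inequality, the definition of $\mathcal P_K$ and the boundedness of the hazard rate show that the expected number of exceptional indices is $O(n^{3/4})$. For every other index the indicator in $T_\pm$ takes the same value at $X_i$ and $\hat X_i$. With probability tending to one all radii are at most $2d\log n$. Then each exceptional index changes the sum by $O(\log n)$, and each other index changes it by $O(h\log n)$. The total change is $O_\Prob(n^{3/4}\log n)$, uniformly in $\varphi$.

Since $1-K\eta>\max\{3/4,\ d/(d+1)\}$, this change and \eqref{e:emp} are negligible compared with \eqref{e:drift}. The upper bound follows.

\emph{Lower bound.} Let $f_0(x)=e^{-|x|}$, whose gauge is $1$ on $\mathbb S$ and whose local shape is $d$. Let $\phi$ be smooth and homogeneous of degree one, with $0\le\phi\le1$ on $\mathbb S$ and $\phi(w_0)=1$, vanishing outside the cone over a compact subset of the open simplex. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put
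\[
T=2\log n,\quad\delta=\frac{2c}{\log n},\quad\psi(x)=\phi(x)\chi(|x|/T),\quad\bar F(x)=e^{-|x|+\delta\psi(x)}.
\]
Each derivative of $\psi$ of order $j\ge1$ is $O(|x|^{1-j})$, uniformly in $n$, and vanishes for $|x|<T$. Hence
\[
f_1:=(-1)^d\partial_1\cdots\partial_d\bar F=\bar F\,H,\qquad H=1+O(\delta),\qquad x\cdot\nabla H=O(\delta).
\]
For large $n$, $f_1$ is positive. Since $\bar F(0)=1$ and $\bar F$ vanishes at infinity, $f_1$ is a density with survival function $\bar F$. Its margins are standard exponential, because $\psi$ vanishes on the coordinate axes.

The gauge of $f_1$ is $1-\delta\phi(w)$, and its local shape is
\[
d+\delta\phi(x)\{\chi(r/T)+(r/T)\chi'(r/T)-1\}+O(\delta),\qquad x=rw.
\]
The braces vanish for $r\ge2T$, so this differs from $d$ by $O(\delta T)$, which is below one for small $c$. Also $f_1\le2e^{-|x|/2}$, so its angular density is bounded. Thus $f_0,f_1\in\mathcal P_K$ for large $K$ and $n$.

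The two densities agree on $\{|x|<T\}$, whose complement has probability $O(T^{d-1}n^{-2})$ under both. The total variation distance between the two samples therefore tends to zero. Their gauges differ by $\delta$ at $w_0$, so any estimator errs by at least $\delta/2$ with probability $1/2-o(1)$ under one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bvm}]
The prior density of $\zeta$ is $\pi_n=\pi$ in case (a), and $\pi_n(\theta,a)=u\pi(\theta,1+ua)$ in case (b). In case (b), Theorem \ref{th:mle} gives $\hat\alpha_n\pto\alpha^\star$, and $u/\sqrt k\to0$. In both cases, therefore, $\pi_n(\hat\zeta_n+h/\sqrt k)/\pi_n(\hat\zeta_n)\pto1$ uniformly on bounded sets of $h$. With probability tending to one, $\sup\pi_n\le C\pi_n(\hat\zeta_n)$ and $\pi_n(\hat\zeta_n)\ge c$.

The posterior density of $h=\sqrt k(\zeta-\hat\zeta_n)$ is proportional to
\[
e_n(h)=\exp\big[N\{L_n(\hat\zeta_n+h/\sqrt k)-L_n(\hat\zeta_n)\}\big]\,\frac{\pi_n(\hat\zeta_n+h/\sqrt k)}{\pi_n(\hat\zeta_n)}.
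\]
By the local bound, $e_n(h)\pto e^{-h^\top Ih/2}$ uniformly on bounded sets. With probability tending to one, $e_n(h)\le Ce^{-c\|h\|^2}$ as long as $\zeta$ stays in the ball of Theorem \ref{th:bounds}. By the global bound, the integral of $e_n$ over the remaining $h$ is at most $Ck^{(\ell+1)/2}e^{-cN}$. So $e_n$ converges in $L^1$, in probability, which is the Bernstein--von Mises statement.

Contraction follows from this and $\hat\theta_n-\theta_0=O_\Prob(\delta_n)$. The endpoints of an equi-tailed credible interval differ from those of \eqref{e:wald} by $o_\Prob(k^{-1/2})$, which gives the coverage.
\end{proof}

\section{Proof of Proposition \ref{p:ex}}

Write $\mathcal D=x\cdot\nabla$ and $l(z)=(\sum_jz_j^{1/\theta})^\theta$. A mixed derivative of $l$ in $i$ distinct variables has sign $(-1)^{i-1}$. It is a constant times $l^{1-i/\theta}$ times the product of $z_j^{1/\theta-1}$ over those variables. Summing over partitions gives constants $c_1,\dots,c_d>0$ with
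\begin{equation}\label{e:log}
(-1)^d\partial_1\cdots\partial_d\,e^{-l(z)}=e^{-l}\prod_jz_j^{1/\theta-1}\sum_{i=1}^dc_i\,l^{i-d/\theta}.
\end{equation}
Put $\bar\imath(l)=\sum_iic_il^i/\sum_ic_il^i\in[1,d]$.

(a) The density is \eqref{e:log} with $z=x$, so $A(r,w)=\bar\imath(rl(w))$. As $l(w)\ge1/d$, this is $d+O(1/r)$ uniformly. The gauge equals $1$ at the vertices and $d^{\theta-1}$ at the barycentre. Hence distinct gauges are not proportional, and $\dot g/g_0$ is not constant. The required continuity in $(\theta,w)$ is clear in all three models.

(b) The density is \eqref{e:log} times $\prod_j|z'(x_j)|$, where $z_j=z(x_j)$ and $z(x)=-\log(1-e^{-x})$. Let $x_*=\min_jx_j$. Let $\mathcal R$ denote any bounded function that tends to zero when $x_*$ and the gap between the two smallest coordinates tend to infinity. From $z'(x)=-1/(e^x-1)$,
\[
\mathcal D\log z_j=-x_j+\mathcal R,\qquad\mathcal D\log|z'(x_j)|=-x_j+\mathcal R,\qquad|\mathcal Dl|\le\sum_j\frac{x_j}{e^{x_j}-1}=\mathcal R.
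\]
The function $\mathcal D\log l$ is the average of the $\mathcal D\log z_j$ with weights $(z_j/l)^{1/\theta}$. These weights are at most $e^{-(x_j-x_*)/\theta}$, because $e^xz(x)$ is decreasing. So $\mathcal D\log l=-x_*+\mathcal R$. Moreover $\bar\imath(l)-1\le Cl$, whence $\{\bar\imath(l)-1\}\mathcal D\log l=\mathcal R$. Adding the terms,
\[
\mathcal D\log f=-|x|/\theta+(d/\theta-1)x_*+\mathcal R.
\]
Thus $A=d+\mathcal R$, which gives Condition \ref{c:tail}. The gauge equals $1/d$ at the barycentre and $1/\theta$ at the vertices, which gives Condition \ref{c:model}.

(c) Let $\mathsf q(x)$ be the standard normal quantile with upper tail probability $e^{-x}$, applied componentwise. Then
\[
\log f=\text{const}-\tfrac12\mathsf q^\top\Sigma^{-1}\mathsf q+\sum_j(\mathsf q_j^2/2-x_j).
\]
Put $y=\sqrt{2x}$ and $\epsilon=\log(4\pi x)/(2y)$. The expansion of Mills' ratio gives $\mathsf q'=\mathsf q^{-1}-\mathsf q^{-3}+O(\mathsf q^{-5})$ and
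\[
\mathsf q=y-\epsilon+O(x^{-3/2}\log^2x),\qquad x\mathsf q'=\tfrac12(y+\epsilon-1/y)+O(x^{-3/2}\log^2x).
\]
By symmetry of $\Sigma^{-1}$, the products of $y$ and $\epsilon$ cancel. Uniformly on $\W$,
\[
\mathcal D\log f=-rg_\Sigma(w)+\tfrac12(w^{1/2})^\top\Sigma^{-1}w^{-1/2}-\tfrac d2+O(r^{-1}\log^2r).
\]
This proves Condition \ref{c:tail}. The functions $\sqrt{w_iw_j}$, $i\le j$, are linearly independent on $\W$. Proportional gauges thus have proportional correlation matrices, which must coincide. Likewise, a directional derivative of $g_\Sigma$ is proportional to $g_\Sigma$ only if the direction is a multiple of $\Sigma$ with zero diagonal, hence zero. So $V$ is nonsingular.

For $d=2$, correlation $\theta>0$ and $s=\sqrt{w_1w_2}$,
\[
\frac{\dot g}{g_0}=\frac{2\theta}{1-\theta^2}-\frac{2s}{1-2\theta s},\qquad\alpha_0=1+\frac{1-\theta/(2s)}{1-\theta^2}.
\]
The first is strictly decreasing in $s$ and the second strictly increasing. Their covariance is negative, so $\beta>0$.

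Finally, on a compact subset of the open simplex each gauge is Lipschitz, each $f$ is bounded below at radius one, and $A$ is bounded for $r\ge1$. The angular density is bounded near $\W$, because $r^{d-1}f(rw)$ is dominated there by an integrable function of $r$. For $r\ge1$ this follows from \eqref{e:lambda}. For $r\le1$ the explicit formulas give the bound $Cr^{c-1}$ with some $c>0$. Hence each density lies in $\mathcal P_K$ for large $K$. \qed

\begin{thebibliography}{99}\small
\bibitem[Balkema and Nolde(2010)]{BN} Balkema, G. and Nolde, N. (2010). Asymptotic independence for unimodal densities. \emph{Adv. Appl. Probab.} 42, 411--432.
\bibitem[Campbell and Wadsworth(2024)]{CW} Campbell, R. and Wadsworth, J. L. (2024). Piecewise-linear modeling of multivariate geometric extremes. arXiv:2412.05195.
\bibitem[Carl et al.(2025)]{CPR} Carl, D. L., Padoan, S. A. and Rizzelli, S. (2025). Asymptotic theory for the likelihood-based block maxima method in time series. arXiv:2506.17448.
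\bibitem[Chen and Zhou(2026)]{CZ} Chen, L. and Zhou, C. (2026). Generalized linear models for extremes: estimation and inference in high dimensions. arXiv:2608.16137.
\bibitem[Davis et al.(1988)]{DMR} Davis, R. A., Mulrow, E. and Resnick, S. I. (1988). Almost sure limit sets of random samples in $\R^d$. \emph{Adv. Appl. Probab.} 20, 573--599.
\bibitem[de Valk(2016)]{dV} de Valk, C. (2016). Approximation and estimation of very small probabilities of multivariate extreme events. \emph{Extremes} 19, 687--717.
\bibitem[Dombry and Ferreira(2019)]{DF} Dombry, C. and Ferreira, A. (2019). Maximum likelihood estimators based on the block maxima method. \emph{Bernoulli} 25, 1690--1723.
\bibitem[Grolmusova et al.(2026)]{GWT} Grolmusova, K., Wadsworth, J. L. and Thorarinsdottir, T. L. (2026). Flood risk estimation via geometric extremal graphical models. arXiv:2607.15000.
\bibitem[Hall and Welsh(1984)]{HW} Hall, P. and Welsh, A. H. (1984). Best attainable rates of convergence for estimates of parameters of regular variation. \emph{Ann. Statist.} 12, 1079--1084.
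\bibitem[Kinoshita and Resnick(1991)]{KR} Kinoshita, K. and Resnick, S. I. (1991). Convergence of scaled random samples in $\R^d$. \emph{Ann. Probab.} 19, 1640--1663.
\bibitem[Koenker and Bassett(1978)]{KB} Koenker, R. and Bassett, G. (1978). Regression quantiles. \emph{Econometrica} 46, 33--50.
\bibitem[Lawler and Shaby(2026)]{LS} Lawler, E. S. and Shaby, B. A. (2026). Bayesian model averaging of risk set probabilities using a geometric representation of multivariate extremes. arXiv:2608.28888.
\bibitem[Majumder et al.(2025)]{MSRC} Majumder, R., Shaby, B. A., Reich, B. J. and Cooley, D. (2025). Semiparametric estimation of the shape of the limiting bivariate point cloud. \emph{Bayesian Anal.}
\bibitem[Murphy-Barltrop et al.(2024)]{MMR} Murphy-Barltrop, C. J. R., Majumder, R. and Richards, J. (2024). Deep learning of multivariate extremes via a geometric representation. arXiv:2406.19936.
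\bibitem[Nolde and Wadsworth(2022)]{NW} Nolde, N. and Wadsworth, J. L. (2022). Linking representations for multivariate extremes via a limit set. \emph{Adv. Appl. Probab.} 54, 688--717.
\bibitem[van der Vaart(1998)]{vdV} van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\bibitem[Wadsworth and Campbell(2024)]{WC} Wadsworth, J. L. and Campbell, R. (2024). Statistical inference for multivariate extremes via a geometric approach. \emph{J. R. Stat. Soc. B} 86, 1243--1265.
\bibitem[Wang and Tsai(2009)]{WT} Wang, H. and Tsai, C.-L. (2009). Tail index regression. \emph{J. Amer. Statist. Assoc.} 104, 1233--1240.
\bibitem[Zuyev(1999)]{Z} Zuyev, S. (1999). Stopping sets: gamma-type results and hitting properties. \emph{Adv. Appl. Probab.} 31, 355--366.
\end{thebibliography}

\end{document}
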